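\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\epsilon}
\newcommand{\fm}{f_{\max}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A microscopic derivation of a merging junction\\ with a traffic light on the time scale of the vehicles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the macroscopic limit of a follow-the-leader model on two roads which merge at a traffic light. The light does not depend on the scaling parameter, so that a bounded number of vehicles cross during each cycle. For a periodic light there is in general no macroscopic model, because the vehicles can lock onto the signal. We prove that random fluctuations of the durations remove this obstruction. If the green phases are separated by all-red intervals and the mean cycle exceeds a fixed threshold, then the density converges in probability, for arbitrary initial densities, to the unique entropy solution of the LWR model with a deterministic junction condition. This condition is computed from the invariant measures of the vehicle dynamics. The proof uses neither BV bounds nor $L^1$ contraction.
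\end{abstract}

\section{Introduction}

\subsection{Foreword}

The LWR model describes the traffic on a road by a scalar conservation law. On a network it has to be completed by coupling conditions, and there are many candidates \cite{GHP}. One would like to compute the right one from the behavior of individual vehicles. We do so here for two roads merging at a traffic light, in the regime where each cycle of the light serves a bounded number of vehicles.

On a single road the passage from the follow-the-leader model to the LWR model is well understood: see for instance \cite{DFR}. A local perturbation produces a flux limiter \cite{FSZ,ACC}, and so does a traffic light in a continuous model \cite{GIM}. Bifurcations are treated in \cite{FS,CF}. In these problems the limit can be described by a Hamilton-Jacobi equation with a comparison principle. A merge is different, because the order in which the vehicles enter the outgoing road is itself an unknown.

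Cardaliaguet, Forcadel and Monneau \cite{CFM} homogenized a periodic light at a merge when the traffic is already a continuum. They obtained an $L^1$-contractive germ in the sense of \cite{AKR}, and raised the question of a derivation from vehicles. The closest work to ours is the partial answer of Cardaliaguet \cite{Car}. With a hyperbolic scaling of ratio $\ep$, he proves convergence to a germ of \cite{CFM} when the period is $\ep^{-\alpha}$, $\alpha\in(2/3,1)$. The number of vehicles served in a cycle then tends to infinity, and the discrete nature of the traffic leaves no trace in the junction condition. This separation of scales is essential to his proof, and he describes it as unnatural.

It cannot simply be dropped. With a light of fixed period, the vacancies coming from a congested exit may all reach the junction while the same road has the green. Which road is served then depends on a microscopic shift of the initial positions (Proposition \ref{prop.periodic}). Our main result, Theorem \ref{thm.main}, shows that a macroscopic limit does exist, without separation of scales, when the durations of the phases fluctuate. The limit is deterministic. Its junction condition is built from three curves, which give the mean fluxes of stationary regimes of the vehicle system. As far as we know, this is the first derivation of a signalized merge from a follow-the-leader model in which the signal does not depend on $\ep$.

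Besides the randomness, our setting differs from that of \cite{Car} in three ways. Two green phases are separated by an all-red interval, which may be an arbitrarily small fraction of the cycle. A vehicle which has passed the stop line when the light turns red drives on. Finally, the influence of a distant vehicle decays exponentially. We also need the mean cycle to exceed a threshold, which depends neither on $\ep$ nor on the initial data. Short cycles, lights without all-red intervals and long-range velocity laws are not covered.\\

The main difficulty is the lack of a comparison principle for the whole system. An arbitrarily small perturbation can decide whether a vehicle catches the green, and so change the order of all later vehicles. The proof has three ingredients.

The first one is an exponential change of unknown. Newell \cite{Ne} observed that it linearizes one particular velocity law. For a whole class of laws it makes the equation subadditive. We deduce that two solutions which let the same numbers of vehicles through approach each other exponentially fast near the junction.

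The second one is a classification of the invariant measures of the system seen from the junction. When at most one branch restricts the flow, the mean flux is unique, by an asymptotic coupling in the spirit of \cite{HMS}. The other cases are decided by a transience argument. This organization by faces and corners comes from the theory of random walks in an orthant and of queueing networks \cite{FMM,Me}.

The third one is a uniqueness theorem for the limit. We do not know whether the effective junction condition is $L^1$-contractive. We use the Lax-Hopf formula to eliminate the branches, as is done for junctions with buffers in \cite{BN}. What remains is a planar Skorokhod problem whose directions of reflection are measurable functions of time. We treat it with a polygonal norm, following an idea of \cite{DI}.\\

{\bf Organization of the paper:} The remainder of this section presents the assumptions, the two models and the results. Section \ref{sec.prelim} contains the basic properties of the vehicle dynamics. In Section \ref{sec.branch} we prove uniqueness for the limit model and describe the traffic on a branch near the junction. Section \ref{sec.stat} studies the invariant measures. The proofs are completed in Section \ref{sec.proof}.

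\subsection{Notation and assumptions}

Roads $1$ and $2$ are incoming and are copies $\mathcal R^1,\mathcal R^2$ of $(-\infty,0)$. Road $0$ is outgoing and is a copy $\mathcal R^0$ of $(0,\infty)$. For a vector $y=(y^1,y^2)\in\R^2$ we always write $y^0=y^1+y^2$. The unit of length is the minimal distance between two vehicles.\\

{\bf Assumption (H).} The velocity law $V$ is of class $C^2$ on $[1,\infty)$ and, for some $\lambda>0$,
$$
V(1)=0,\qquad V'>0,\qquad V''+\lambda V'\le 0 .
$$

Then $V_{\max}=V(\infty)$ is finite. The flux $f(\rho)=\rho V(1/\rho)$ is $C^1$ and strictly concave on $[0,1]$, and vanishes at $0$ and $1$. It attains its maximum $\fm$ at a density $\rho_c=1/e_c$. For $0<a<\fm$, the equation $V(e)=ae$ has two solutions, which we denote by
$$
e^0(a)<e_c<e^1(a)=e^2(a).
$$
They are the gaps in the congested and in the free stream of flux $a$.

{\it Examples.} Newell's law $V(e)=V_{\max}(1-\exp(-\lambda(e-1)))$ satisfies {\bf (H)}. So does any law with $V(1)=0$ and $V'>0>V''$, such as those of \cite{Car}, after a modification beyond an arbitrarily large distance.\\

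The light runs through phases $j=1,2,\dots$ Phase $j$ consists of an all-red interval of length $T\alpha_j$, followed by a green interval of length $g_j=T\beta_j$. The green is for Road 1 if $j$ is odd and for Road 2 if $j$ is even. The number $T$ is fixed.\\

{\bf Assumption (L).} The pairs $(\alpha_j,\beta_j)$ are independent and their law depends only on the parity of $j$. They take values in $[r,r']\times[0,1]$, where $0<r<r'$, and have a bounded density which is positive a.e.\ on this rectangle.\\

These laws may be as concentrated as one wishes around nominal durations. We denote by $2\bar\tau$ the mean length of a cycle of two phases, and by $\theta^k$ the long-run fraction of time during which Road $k=1,2$ has the green. Thus
\be\label{theta}
\theta^1,\theta^2<\frac1{1+2r},\qquad \theta^0<\frac1{1+r}.
\ee
The letters $C$ and $c$ denote positive constants which depend only on $V$ and on the laws in {\bf (L)}. In particular they do not depend on $T$.

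\subsection{The microscopic model}

A {\it configuration} consists of positions
$$
x^k_i\in[-\infty,0]\quad(k=1,2,\ i\ge1),\qquad x^0_i\in[0,\infty]\quad(i\le0),
$$
such that $x^k_{i-1}\ge x^k_i+1$ on each road, and of an index $\sigma\in\{1,2\}$. We call $i$ the {\it rank} of the vehicle. Infinite positions stand for absent vehicles, so the number of vehicles may be finite or infinite. The last vehicle on Road 0 is at $Y:=x^0_0$ and came from Road $\sigma$. We require $Y\ge x^\sigma_1+1$.

Every vehicle follows a target:
\be\label{eq.ftl}
\dot x=V(\text{target}-x).
\ee
The target is the position of the preceding vehicle on the same road, except for the first vehicle of Road $k\in\{1,2\}$, whose target is given by the table
\be\label{eq.rule}
\begin{array}{c|cc}
&\sigma=k&\sigma\ne k\\ \hline
\text{green for Road }k&Y&\max(Y,1)\\
\text{red for Road }k&\min(Y,1)&1
\end{array}
\ee
When the position of this vehicle becomes positive, it {\it crosses}: it joins Road 0, $\sigma$ is set to $k$, and the ranks are updated.

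{\it Explanation for \eqref{eq.rule}:} The stop line is at $0$. A red light acts as an obstacle at $1$, so that the first vehicle comes to rest at the line. A vehicle from the other road which has not yet cleared the interval $(0,1)$ has the same effect as a red light.

\begin{Proposition}\label{prop.exist}
For every initial configuration and every sequence of durations, \eqref{eq.ftl}--\eqref{eq.rule} has a unique solution. Each vehicle remains at distance at least $1$ from its target.
\end{Proposition}

The scaled density $\rho^{\ep,k}(t,x)$ is equal to $1/(x^k_{i-1}-x^k_i)$ if, at time $t/\ep$, the point $x/\ep$ lies between two consecutive vehicles $x^k_i$ and $x^k_{i-1}$ of Road $k$. It is equal to $0$ otherwise.

\subsection{The limit model: a conservation law on the network}

A {\it junction law} consists of a vector $\bar q\in(0,\infty)^2$ with $\bar q^0\le\fm$ and of three maps
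$$
q_k:[0,\bar q^k)\to[0,\infty)^2\quad\text{such that}\quad q_k^k(a)=a,\qquad k=0,1,2 .
$$
The vector $\bar q$ gives the two incoming fluxes when both entries are congested and the exit is free. The vector $q_k(a)$ gives them when Road $k$ alone restricts the flow, to the level $a$. For $k=1,2$ this happens by lack of vehicles, and for $k=0$ by lack of room. We set
$$
d_k(a)=\frac{\bar q-q_k(a)}{\bar q^k-a}\qquad\text{for } a<\bar q^k,
$$
and $d_0(a)=(\frac12,\frac12)$, $d_1(a)=(1,0)$, $d_2(a)=(0,1)$ for the remaining values of $a$. Note that $d_k^k=1$. The law is {\it transversal} if there is $\kappa>0$ such that, for all $a$,
\be\label{transv}
d_0^1(a),\ d_0^2(a)\ge\kappa,\qquad |d_1^2(a)|,\ |d_2^1(a)|\le\kappa/4 .
\ee

For $p=(p^0,p^1,p^2)\in[0,1]^3$, let $I(p)$ be the set of restricting roads. It contains $k\in\{1,2\}$ when $p^k<\rho_c$, and it contains $0$ when $p^0>\rho_c$. The admissible traces are
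\be\label{def.G}
\mathcal G=\Big\{p:\ f(p^0)=f(p^1)+f(p^2),\quad \bar q-(f(p^1),f(p^2))\in\cone\{d_k(f(p^k)):k\in I(p)\}\Big\}.
\ee
Here $\cone$ denotes the set of nonnegative linear combinations, and $\cone\emptyset=\{0\}$. The germ of \cite{Car} is obtained for $\theta^0=1$, $\bar q=\fm(\theta^1,\theta^2)$ and the three segments $q_0(a)=a(\theta^1,\theta^2)$, $q_1(a)=(a,\bar q^2)$, $q_2(a)=(\bar q^1,a)$.

\begin{Definition}
Let $\bar\rho=(\bar\rho^k)$ be measurable with values in $[0,1]$. A solution of
\be\label{eq.macro}
\begin{array}{ll}
\partial_t\rho^k+\partial_xf(\rho^k)=0\ \text{ in }(0,\infty)\times\mathcal R^k,\qquad \rho^k(0,\cdot)=\bar\rho^k,&\quad k=0,1,2,\\[2pt]
(\rho^0(t,0^+),\rho^1(t,0^-),\rho^2(t,0^-))\in\mathcal G&\quad\text{for a.e. }t,
\end{array}
\ee
is a triple of $[0,1]$-valued Kruzhkov entropy solutions on the branches whose strong traces satisfy the last line. These traces exist by \cite{Pa}.
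\end{Definition}

\begin{Proposition}\label{prop.uniq}
If the junction law is transversal, then \eqref{eq.macro} has at most one solution.
\end{Proposition}

\subsection{Main result}

\begin{Theorem}\label{thm.main}
Assume {\bf (H)} and {\bf (L)}. There is $T_0$ such that, for every fixed $T\ge T_0$, there exists a transversal junction law, with continuous maps $q_k$, which has the following property. For any family of initial configurations such that
$$
\rho^\ep(0,\cdot)\rightharpoonup\bar\rho\quad\text{weakly-$*$ in }L^\infty\text{ as }\ep\to0,
$$
the densities $\rho^\ep$ converge in $L^1_{loc}$, in probability, to the unique solution of \eqref{eq.macro}.

Moreover, for $\{k,l\}=\{1,2\}$ and all admissible $a$,
\be\label{asymp}
|\bar q^l-\theta^l\fm|+|q_k^l(a)-\theta^l\fm|\le CT^{-1/2},\qquad q_0^l(a)\ge\theta^la-CT^{-1/2}.
\ee
\end{Theorem}

The law is constructed in Subsection \ref{subsec.faces}. Since $q_0^1(a)+q_0^2(a)=a$, the estimates \eqref{asymp} show that it approaches the law of \cite{Car} when $T\to\infty$ and then the all-red fraction $1-\theta^0$ tends to $0$. The next statement shows that the randomness cannot be removed.

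\begin{Proposition}\label{prop.periodic}
Assume {\bf (H)}. Consider any periodic light, with or without all-red intervals, whose two green intervals are longer than $1/\fm$. There are two families of initial configurations, with the same constant limit $\bar\rho$, for which the densities $\rho^\ep$ have different limits.
\end{Proposition}

Except in the proofs of the three propositions above, $T$ is assumed to be large enough.

\section{Preliminary results}\label{sec.prelim}

\subsection{An exponential change of unknown}

Set $\gamma=\exp(-\lambda)$ and call $u=\gamma^x$ the {\it weight} of the position $x$. Define $\phi$ on $[0,\gamma]$ by $\phi(\gamma^e)=V(e)$. By {\bf (H)} the function $V'(e)\gamma^{-e}$ is nonincreasing. Hence $\phi$ is concave, decreasing and Lipschitz. We extend it to $[0,\infty)$ by its tangent at $\gamma$. A vehicle of weight $u$ whose target has weight $v$ solves
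$$
\dot u=F(u,v):=-\lambda u\,\phi(v/u).
$$
The function $F$ is Lipschitz on $[0,\infty)^2$, nonincreasing in $u$ and nondecreasing in $v$. It is convex and positively homogeneous, and therefore {\it subadditive}.

\begin{Lemma}\label{lem.comp}
Suppose that $\dot{\bar u}\le F(\bar u,\bar v)$ and that $\dot u^{(m)}\ge F(u^{(m)},v^{(m)})$ for finitely many $m$. If $\bar v\le\sum_m v^{(m)}$, then the inequality $\bar u\le\sum_m u^{(m)}$ is preserved in time. The same holds for chains in which the target of $i$ is $i-1$. The chain may be infinite ahead, provided that $\bar u_i$ stays bounded as $i\to-\infty$.
\end{Lemma}

\begin{proof}
Let $U$ and $W$ be the sums of the $u^{(m)}$ and of the $v^{(m)}$. By subadditivity $\dot U\ge F(U,W)$, so that $\frac d{dt}(\bar u-U)^+\le C(\bar v-W)^+$. For an infinite chain, iterating this inequality $n$ times bounds $(\bar u_i-U_i)^+$ by a multiple of $(Ct)^n/n!$.
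\end{proof}

We shall compare with multiples of the uniform flows
$$
w_e(i,t)=\gamma^{V(e)t-ei},\qquad w(i,t):=w_{e_c}(i,t)=\gamma^{e_c(\fm t-i)},
$$
which are solutions, and with multiples of $w(i,0)$, which are supersolutions.

\begin{proof}[Proof of Proposition \ref{prop.exist}]
Consider one phase, and number the vehicles by their rank at its beginning. The weights of the vehicles which start on Road 0 solve a Lipschitz system in $\ell^\infty$. Nobody can cross while the last of them is behind the point $1$. Hence, for the vehicles of rank $1$, one may apply \eqref{eq.rule} during the whole phase with the initial value of $\sigma$, and with $Y$ the position of the vehicle of rank $0$. Each vehicle of rank $i\ge2$ follows the one of rank $i-1$, before and after crossing. These equations are solved one after the other. Targets move backwards only when the light turns red, and then to the point $1$. Since $V(1)=0$, the distance to the target stays at least $1$.
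\end{proof}

\subsection{The number of crossings}

Let $N(t)=(N^1(t),N^2(t))$ count the crossings from Roads 1 and 2 up to time $t$. Let $\nu=(\nu^1,\nu^2)$ count them during a given phase.

\begin{Lemma}\label{lem.cross}
At most $\fm s+C\sqrt T$ vehicles cross during a subinterval of length $s$ of a green interval. Consequently $\nu^0\le\nu_*:=2\fm T$ and, with $a_*=\fm/(1+r/2)$,
\be\label{subcrit}
N^0(t)-N^0(s)\le\min\big\{\fm(t-s)+C\sqrt T,\ a_*(t-s)+CT\big\}\qquad\text{for }s\le t .
\ee
\end{Lemma}

\begin{proof}
Let $R=\sqrt T$ and $\psi(x)=\min\{1,(1+x/R)^+\}$. Sum $\psi$ over the vehicles which are on the green road at the beginning of the subinterval. This sum is initially at most $R+1$, and it bounds the number of crossings. Since $V(e)\le\fm e$, the speeds of the vehicles in $(-R,0]$ add up to at most $\fm R+V_{\max}$. So the sum grows at rate at most $\fm+V_{\max}/R$, which proves the first claim. The second one follows, because green intervals last at most $T$ and are separated by at least $rT$.
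\end{proof}

\begin{Lemma}\label{lem.move}
Consider a vehicle on Road 0 whose $m$-th predecessor is at distance at least $m+1$. For $0<\eta\le3^{-m}$, it advances by $\eta$ within a time $Cm\eta^{1/m}$.
\end{Lemma}

\begin{proof}
Let $Z_s$ be a Poisson variable of mean $V(2)s$, and put $y_i(s)=\PP(Z_s\ge m-i)$ for $0\le i\le m$. By concavity, $\dot y_i=V(2)(y_{i+1}-y_i)\le V(1+y_{i+1}-y_i)$ for $i<m$. Take the initial position of the vehicle as origin. By comparison, its $i$-th predecessor stays ahead of $i+y_i(s)$. For $V(2)s=3m\eta^{1/m}\le m$ we get $y_0(s)\ge\exp(-m)(V(2)s/m)^m\ge\eta$.
\end{proof}

\subsection{The Markov chain}

Let $\xi_j$ be the configuration at the end of phase $j$, together with the road to be served next. For the product topology, $(\xi_j)$ is a Markov chain on a compact metrizable space. Let $P$ be its transition operator. The {\it flux} of a probability measure $\mu$ on this space is
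$$
q(\mu)=\bar\tau^{-1}\int\E_\xi[\nu]\,d\mu(\xi)\in\R^2 .
$$
A configuration is {\it unblocked} if $x^0_{-m}-m\to\infty$ as $m\to\infty$.

\begin{Lemma}\label{lem.feller}
Suppose that $\mu_n\to\mu$ weakly and that $\int(P\varphi-\varphi)d\mu_n\to0$ for every continuous $\varphi$. If $\mu$-a.e.\ configuration is unblocked, then $\mu$ is invariant and $q(\mu_n)\to q(\mu)$.
\end{Lemma}

\begin{proof}
It is enough to show that $P\varphi$ and $\E_\xi[\nu]$ are continuous at every unblocked $\xi$. The trajectories built in the proof of Proposition \ref{prop.exist} depend continuously on $\xi$, by the iteration used in Lemma \ref{lem.comp}. So we only need $\nu$ to be locally constant in $\xi$ for a.e.\ length of the green.

By Lemma \ref{lem.move}, all positions on Road 0 are strictly increasing in time. As long as the vehicle of initial rank $0$ is behind the point $1$, we have $\nu=0$ for all nearby configurations. Once it is beyond $1$, a vehicle of the green road located at $0$ has a strictly increasing target, hence a positive speed. So there are only finitely many such instants, and $\nu$ is locally constant if the green ends at any other time.
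\end{proof}

\section{Estimates on a branch}\label{sec.branch}

\subsection{Counting functions and uniqueness}

The {\it counting function} of an entropy solution $\rho$ is defined by $\partial_xM=-\rho$, $\partial_tM=f(\rho)$ and $M(0,0)=0$. We write $M(t)=M(t,0)$. We use two classical facts (see \cite{Li,CFGM}). First, $\rho$ is an entropy solution if and only if $M$ is a viscosity solution of
\be\label{HJ}
\partial_tM-f(-\partial_xM)=0 .
\ee
Second, on a line or a half-line, such a solution satisfies the Lax-Hopf formula
$$
M(t,x)=\inf\Big\{M(s,y)+(t-s)f^*\Big(\frac{x-y}{t-s}\Big)\Big\},\qquad f^*(v)=\max_{0\le p\le1}(f(p)-vp),
$$
where $(s,y)$ runs over the initial and lateral boundary, with $s<t$. The function $f^*$ is $C^1$ and $-(f^*)'(v)$ is the maximizer $p$. This maximizer is at least $\rho_c$ for $v\le0$ and at most $\rho_c$ for $v\ge0$.

Extend $\bar\rho^1$ and $\bar\rho^2$ to $\R$ by $0$, and extend $\bar\rho^0$ to $\R$ by $1$. Let $A^k(t,x)$ be the counting functions of the corresponding entropy solutions on the whole line. They depend only on the initial data. Thus $A^1(t)$ and $A^2(t)$ are cumulated demands, and $A^0(t)$ is a cumulated supply.

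By the bounds on $(f^*)'$, when $x\in\overline{\mathcal R^k}$ the minimizers $y$ in the formula for $A^k(t,x)$ lie in $\overline{\mathcal R^k}$. Hence the counting function of any entropy solution $\rho^k$ on $\mathcal R^k$ with datum $\bar\rho^k$ satisfies
\be\label{LH}
M^k=\min(A^k,B^k),\qquad B^k(t,x)=\inf_{0\le s<t}\Big\{M^k(s)+(t-s)f^*\Big(\frac x{t-s}\Big)\Big\}.
\ee

\begin{Lemma}\label{lem.A}
{\rm (i)} $A^0(t,x)\ge A^0(t)+\rho_c|x|$ for $x\le0$.

{\rm (ii)} If $a=\dot A^k(t_0)$ exists at $t_0>0$, then $A^k$ is differentiable at $(t_0,0)$. The number $p=-\partial_xA^k(t_0,0)$ solves $f(p)=a$, with $p\le\rho_c$ if $k=1,2$ and $p\ge\rho_c$ if $k=0$.

{\rm (iii)} For a.e.\ $t$, if $k\in I(\rho(t,0))$ then $M^k(t)=A^k(t)$. The converse holds for a.e.\ $t$ such that $\dot M^k(t)<\fm$.
\end{Lemma}

\begin{proof}
(i) For $y\ge0$ we have $tf^*((x-y)/t)\ge tf^*(-y/t)+\rho_c|x|$. For $y\le0$ we have $|y|+tf^*((x-y)/t)\ge t\fm+\rho_c|x|$, and $t\fm\ge A^0(t)$.

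(ii) Near $(t_0,0)$, $A^k$ is the minimum of a compact family of $C^1$ functions. Those which attain the minimum at $(t_0,0)$ have there a gradient $(f(p),-p)$, with $p$ on the stated side of $\rho_c$. The existence of $\dot A^k(t_0)$ forces $f(p)=a$. So these gradients coincide, and $A^k$ is differentiable.

(iii) Take $k=1$; the other cases are similar. We have $-\partial_xB^1\ge\rho_c$. By \eqref{LH}, the trace is at least $\rho_c$ a.e.\ on the open set $\{t:M^1(t)<A^1(t)\}$. For a.e.\ $t$ with $M^1(t)=A^1(t)$ and $\dot M^1(t)<\fm$, point (ii) applies with $p<\rho_c$. The inequality $M^1\le A^1$ then gives $\int_x^0\rho^1(t,y)dy\le p|x|+o(|x|)$. So the trace is less than $\rho_c$ a.e.\ on this set.
\end{proof}

We have $\dot M^k=f(\rho^k(\cdot,0))$ a.e., and $\dot M^k=\dot A^k$ a.e.\ on $\{M^k=A^k\}$. By Lemma \ref{lem.A}(iii), if $\rho$ solves \eqref{eq.macro}, then $M(t)=(M^1(t),M^2(t))$ is a Lipschitz solution of the Skorokhod problem
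\be\label{SP}
M(0)=0,\qquad M^k\le A^k\ \ (k=0,1,2),\qquad \bar q-\dot M(t)\in\cone\{d_k(\dot A^k(t)):M^k(t)=A^k(t)\}\ \text{ a.e.}
\ee
Conversely, entropy solutions on the branches solve \eqref{eq.macro} as soon as their counting functions satisfy, at $x=0$, the relations $M^0=M^1+M^2$, \eqref{SP} and $\dot M^0<\fm$.

To three vectors $d_0,d_1,d_2$ which satisfy \eqref{transv} we associate the linear forms
$$
\omega_0(y)=y^1-d_0^1y^0=d_0^2y^1-d_0^1y^2,\qquad\omega_1(y)=y^2-d_1^2y^1,\qquad\omega_2(y)=y^1-d_2^1y^2 .
$$
They satisfy
\be\label{signs}
\omega_k(d_k)=0,\qquad \omega_1(d_0),\ \omega_1(d_2),\ \omega_2(d_0),\ \omega_2(d_1)>0,\qquad\omega_0(d_1)>0>\omega_0(d_2).
\ee

\begin{proof}[Proof of Proposition \ref{prop.uniq}]
By \eqref{LH}, it is enough to prove uniqueness for \eqref{SP}. Let $y$ be the difference of two solutions. The vectors $d_k=d_k(\dot A^k(t))$ are the same for both. If $y^k\ne0$, only the solution with the larger $M^k$ can touch $A^k$. Hence, for a.e.\ $t$,
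$$
\dot y=-\sum_{k=0}^2s_kd_k\qquad\text{with}\quad s_ky^k\ge0 .
$$
We claim that $\|y\|=|y^1|+|y^2|+(1-\kappa)|y^0|$ has a nonpositive derivative a.e. This is clear on $\{y=0\}$. Up to changing $y$ into $-y$ and exchanging Roads 1 and 2, four cases remain.
\begin{itemize}
\item If $y^1,y^2>0$, then $\|y\|=(2-\kappa)y^0$. All $s_k$ and all $d_k^0$ are nonnegative, so $\dot y^0\le0$.
\item If $y^0,y^1>0>y^2$, then $\|y\|=(2-\kappa)y^1-\kappa y^2$. By \eqref{transv} this form is positive at $d_0$ and $d_1$ and negative at $d_2$, while $s_0,s_1\ge0\ge s_2$.
\item On $\{y^2=0<y^1\}$ we have $\dot y^2=0$ a.e. Hence $\dot y^1=\omega_2(\dot y)\le0$ by \eqref{signs}.
\item On $\{y^0=0<y^1\}$ we have $\dot y^0=0$ a.e. Hence $\dot y^1=\omega_0(\dot y)\le0$ by \eqref{signs}.
\end{itemize}
Since $y(0)=0$, we conclude that $y\equiv0$.
\end{proof}

\subsection{Convergence inside a branch}

In the rest of this section the durations of the phases are fixed, and $\rho^\ep(0,\cdot)\rightharpoonup\bar\rho$. The {\it label} of the vehicle of rank $i$ on Road $k$ at time $t$ is $N^k(t)+i$. It does not change while the vehicle stays on this road. Let $M^{\ep,k}(t,\cdot)$ be the step function which equals $\ep N^k(t/\ep)$ at the junction and decreases by $\ep$ at the scaled position of each vehicle of Road $k$. The following local compactness result is essentially in \cite[Section 3]{Car}. We recall the argument, since our assumptions differ.

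\begin{Lemma}\label{lem.branch}
Up to a subsequence, $M^{\ep,k}$ converges locally uniformly to the counting function $M^k$ of an entropy solution $\rho^k$ with datum $\bar\rho^k$, and $\rho^{\ep,k}\to\rho^k$ in $L^1_{loc}$. The same holds for the follow-the-leader model on the whole line.
\end{Lemma}

\begin{proof}
We omit $k$. The functions $M^\ep$ are uniformly Lipschitz up to an error $O(\ep)$, which gives compactness. Suppose that $M-\varphi$ has a strict local extremum at an interior point, where $-\partial_x\varphi=p$. If $p=0$, then $\partial_t\varphi=0$ there, because $0\le\partial_tM\le-V_{\max}\partial_xM$.

If $p>0$, the upper or lower semicontinuous envelope of $M^\ep-\varphi$ has an extremum nearby, necessarily at the position of a vehicle. Let $e$ be the gap in front of this vehicle. Differentiating along its trajectory gives $\partial_t\varphi=-\partial_x\varphi\,V(e)$. Since $M^\ep$ drops by $\ep$ from one vehicle to the next, a maximum forces $e\le1/p+o(1)$, and a minimum forces $e\ge1/p-o(1)$. So $M$ is a viscosity solution of \eqref{HJ}.

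The measures $\partial_tM^\ep$ and $f(\rho^\ep)$ give the same mass to each gap, so their difference tends to $0$ in the sense of distributions. Thus $\rho^\ep\rightharpoonup\rho$ and $f(\rho^\ep)\rightharpoonup f(\rho)$. Strict concavity implies strong convergence.
\end{proof}

\subsection{The traffic near the junction}\label{subsec.K}

Let $I\subset\{0,1,2\}$ and $a=(a^k)_{k\in I}$, with $a^k\in[0,a_*]$ and with $a^0>0$ if $0\in I$. Put $e^k=e^k(a^k)$ if $k\in I$ and $a^k>0$, and $e^k=e_c$ otherwise. Let $b=\exp(C_0\sqrt T)$, where $C_0$ is a large constant. We denote by $\K=\K(a)$ the set of states whose weights $u^k_i=\gamma^{x^k_i}$ satisfy the following condition for $k=0,1,2$.

\begin{itemize}
\item[$(C_k)$] If $k\in I$ and $a^k=0$, then Road $k$ is empty. Otherwise there is $z^k\in[0,b]$, with $z^k=0$ if $k\notin I$, such that
$$
|u^k_i-z^kw_{e^k}(i,0)|\le b\,w(i,0)\qquad\text{for all ranks $i$ of Road $k$.}
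$$
\end{itemize}

The set $\K$ is compact. Condition $(C_0)$ implies that the configuration is unblocked, since $e^0,e_c>1$. If $k\in I$ and $a^k>0$, the ratio $w(i,0)/w_{e^k}(i,0)$ tends to $0$ as $|i|\to\infty$ along Road $k$. So $z^k$ is the uniform limit of $u^k_i/w_{e^k}(i,0)$, and it is a continuous function on $\K$. We define the {\it backlog} $Q^k$ by
\be\label{def.Q}
z^k=\gamma^{e^kQ^k},\qquad\text{so that}\quad -C\sqrt T\le Q^k\le\infty .
\ee
It is the delay of the junction, counted in vehicles, with respect to the uniform stream seen far away on Road $k$. If $k\in I$ and $a^k=0$ we set $Q^k=0$, and Road $k$ is omitted from all formulas involving weights.

\begin{Proposition}\label{prop.local}
Consider a sequence along which the convergences of Lemma \ref{lem.branch} hold. Let $t_0>0$ be a time at which all $\dot M^k$ and $\dot A^k$ exist, and set
\be\label{def.I}
I=\{k:M^k(t_0)=A^k(t_0)\},\qquad a^k=\dot A^k(t_0)=\dot M^k(t_0)\in[0,a_*]\quad\text{for }k\in I .
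\ee
If $\ep t^\ep\to t_0$, then every cluster point of the configurations at times $t^\ep$ satisfies $(C_k)$, for each $k$ such that $k\notin I$ or $a^k>0$.
\end{Proposition}

\begin{proof}
The equality of the derivatives in \eqref{def.I} follows from $M^k\le A^k$, and their bound from \eqref{subcrit}.

We introduce three {\it reference flows} $(\hat x^k_n)_n$, indexed by labels, which solve the follow-the-leader model on the whole line. For $k=1,2$ we start from the initial vehicles of Road $k$, with nobody ahead. For $k=0$ we start from those of Road 0, followed by the jam $\hat x^0_n(0)=-n$, $n\ge1$. By Lemma \ref{lem.branch}, their scaled counting functions converge to $A^k$. We fix $k$, write $t=t^\ep$, and denote by $u_n$ and $\hat u_n$ the true and the reference weight of label $n$.\\

\noindent{\it Step 1: if $k\in I$ and $a^k>0$, the reference flow is locally uniform.} We claim that if $\ep s\to t_0$ and $\ep n\to A^k(t_0)$, then $\hat x_{n-1}(s)-\hat x_n(s)\to e^k$.

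Let $e_n$ denote this gap and $y_n$ the acceleration of $\hat x_n$. By {\bf (H)},
$$
\dot y_n=V'(e_n)(y_{n-1}-y_n)+\frac{V''(e_n)}{V'(e_n)^2}\,y_n^2\le V'(e_n)(y_{n-1}-y_n)-\frac{\lambda}{V'(1)}\,y_n^2 .
$$
The $y_n$ are bounded, so the iteration of Lemma \ref{lem.comp} gives the Oleinik-type bound $y_n(s)\le V'(1)/(\lambda s)$.

By Lemma \ref{lem.A}(ii), the gradient of $A^k$ at $(t_0,0)$ is $(a^k,-1/e^k)$. Hence $\ep\hat x_n(s)\to0$. In the limit the vehicle follows a level set of $A^k$. So its mean speeds over $[s-h/\ep,s]$ and over $[s,s+h/\ep]$ both tend to $a^ke^k=V(e^k)$, when $\ep\to0$ and then $h\to0$. By the bound on $y_n$, up to an error $Ch/t_0$, the speed at time $s$ is at most the first mean and at least the second one. This proves the claim.\\

\noindent{\it Step 2: upper bound.} By \eqref{subcrit}, the number $K=\exp(C\sqrt T)/w(N^k(t),t)$ satisfies $Kw(N^k(s),s)\ge1$ for all $s\le t$. We claim that $u_n(s)\le\hat u_n(s)+Kw(n,s)$ for $s\le t$, as long as vehicle $n$ is on Road $k$.

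This follows from Lemma \ref{lem.comp} by induction on $n$. Indeed, on an incoming road, either the target of $n$ is a vehicle of that road, or $N^k(s)=n-1$ and the target has weight at most $1\le Kw(n-1,s)$. On Road 0 we have $u_n=\hat u_n$ for $n\le0$, and vehicle $n\ge1$ enters at a time $t_n$ with weight $1\le Kw(n,t_n)$. Therefore
\be\label{upper}
u_n(t)\le\hat u_n(t)+\exp(C\sqrt T)\,w(i,0)\qquad\text{for }n=N^k(t)+i .
\ee
If $k\notin I$, then $M^k(t_0)<A^k(t_0)$. Hence $\hat u_n(t)\to0$ for each fixed $i$, and $(C_k)$ follows.\\

\noindent{\it Step 3: lower bound.} Assume now that $k\in I$ and $a^k>0$. If $k=1,2$, the target of a vehicle is never ahead of its predecessor from the same road. So $\hat u_n\le u_n$, before and after crossing.

Let $k=0$. Let $K'$ be the maximum of $\hat u_n(t_n)/w(n,t_n)$ over $1\le n\le N^0(t)$. By Lemma \ref{lem.comp},
\be\label{lower}
\hat u_n\le u_n+K'w(n,\cdot)\qquad\text{on Road 0, up to time }t .
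\ee
We claim that $K'w(N^0(t),t)\le\exp(C\sqrt T)$ for small $\ep$. Let $n$ attain the maximum and put $s=t_n$. We may assume that $\ep s\to s_0\le t_0$.

Suppose that $s_0<t_0$. Since $\ep n\to M^0(s_0)\le A^0(s_0)$, Lemma \ref{lem.A}(i) gives $\hat x_n(s)\ge-o(1/\ep)$. By the second bound in \eqref{subcrit},
$$
K'w(N^0(t),t)=\hat u_n(s)\,\frac{w(N^0(t),t)}{w(n,s)}\le\exp\Big(\frac{o(1)-c(t_0-s_0)}{\ep}\Big)\to0 .
$$
Suppose that $s_0=t_0$. Then Step 1 applies near label $n$, and $e^0\le e^0(a_*)<e_c$. So there is an integer $m\le C$ such that $\hat u_{n-m}(s)\ge2K'w(n-m,s)$ for small $\ep$. Since $u_{n-m}\le1$, \eqref{lower} yields $K'w(n-m,s)\le1$. The claim then follows from the first bound in \eqref{subcrit}.

In all cases, \eqref{upper} also holds with $u$ and $\hat u$ exchanged, and $\hat u_{N^k(t)}(t)\le1+\exp(C\sqrt T)$. Let $z^k$ be the limit of $\hat u_{N^k(t)}(t)$ along a further subsequence. By Step 1, $\hat u_{N^k(t)+i}(t)\to z^kw_{e^k}(i,0)$. This gives $(C_k)$ if $C_0$ is large enough.
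\end{proof}

\section{Stationary regimes of the junction}\label{sec.stat}

\subsection{Estimates over one phase}

Fix a set $\K=\K(a)$. A state is {\it regular} if the chain started from it stays in $\K$ almost surely. In this subsection we start from a regular state and consider one phase. It serves Road $l$ and has length $\tau=T\alpha+g$. Vehicles are numbered by their initial rank, and primes refer to the end of the phase. All statements hold almost surely.

\begin{Lemma}\label{lem.phase}
{\rm (i)} $Q'^k=Q^k+a^k\tau-\nu^k$ for $k\in I$.

{\rm (ii)} If Road $l$ is not empty, then $\nu^l\ge\fm g-C\sqrt T$ or $\min(Q'^0,Q'^l)\le C$.
\end{Lemma}

\begin{proof}
The targets of the vehicles of rank 1 have weight at most $1$, and $z^k\le b$. So Lemma \ref{lem.comp} gives, for each road and during the whole phase,
$$
|u^k_i(t)-z^kw_{e^k}(i,t)|\le b\,w(i,0).
$$
Letting $|i|\to\infty$ we get $z'^k=z^kw_{e^k}(\nu^k,\tau)$, which is (i).

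During the green, regard Roads $l$ and $0$ as one chain indexed by $i\in\mathbb Z$. The target of vehicle $1$ is at or ahead of vehicle $0$. So Lemma \ref{lem.comp} gives
\be\label{green}
u_i(t)\le b\,w(i,t-T\alpha)+z^0w_{e^0}(i,t)+z^lw_{e^l}(i,t)\qquad\text{for }t\ge T\alpha .
\ee
For $t=\tau$ and $i=\nu^l+1$ the left-hand side is at least $1$. Hence one of the three numbers
$$
b\,\gamma^{e_c(\fm g-\nu^l-1)},\qquad\gamma^{e^0(Q'^0-1)},\qquad\gamma^{e^l(Q'^l-1)}
$$
is at least $1/3$. This is (ii).
\end{proof}

At a red light a vehicle satisfies $\dot x\le V'(1)|x|$. So, given a state and a number of phases, if the greens of Road $k$ are short enough, then no vehicle of Road $k$ starting from a negative position reaches $0$ during these phases. We then say that Road $k$ is {\it starved}. By {\bf (L)} this has positive probability. A starved road lets at most one vehicle through, namely one which starts exactly at $0$.

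We shall combine this with the bound
\be\label{clearing}
u^0_0(t)\le z^0w_{e^0}(0,t)+b\,w(0,t),
\ee
which follows from $(C_0)$. It shows that $Y\ge2$ after a time without crossing which is bounded uniformly in the state. Call a configuration {\it clear} if it has no vehicle in $[0,1]$.

\begin{Lemma}\label{lem.clear}
From a regular state, for every large $m$, the state $\xi_m$ is clear with positive probability.
\end{Lemma}

\begin{proof}
Starve both roads during $m$ phases. There are at most two crossings, hence a run of at least $m/3-1$ phases without crossing. During the last phases of this run $Y\ge2$, so a vehicle standing at $0$ would cross. The configuration is therefore clear at the end of the run, and it remains so.
\end{proof}

We now compare two regular states $\xi,\bar\xi$ which serve the same road and are driven by the same light. They are {\it compatible} if $\sigma=\bar\sigma$ or $\max(Y,\bar Y)\ge1$. Since $\sigma$ plays no role when $Y\ge1$, we may then assume that $\sigma=\bar\sigma$. For compatible states, let $D=D(\xi,\bar\xi)$ be the least nonnegative number such that
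$$
|u^k_i-\bar u^k_i|\le D\,w(i,0)+|z^k-\bar z^k|\,w_{e^k}(i,0)\qquad\text{for all }k,i .
$$
Then $D\le2b$. For incompatible states we set $D=2b$.

\begin{Lemma}\label{lem.couple}
Assume that $\xi$ and $\bar\xi$ are compatible, or that $\bar z^0=0$. Let $m\ge1$ be an integer such that
\be\label{cond.m}
b^2\gamma^{e_cm}+\sum_k(z^k+\bar z^k)\gamma^{e^k(m-\nu_*)}\le\gamma^{m+1},
\ee
and set $\delta=\exp(-cT)D+\sum_k|z^k-\bar z^k|\gamma^{-e^k\nu_*}$. Then
$$
\PP(\nu\ne\bar\nu)\le Cm\,\delta^{1/m}.
$$
On the event $\{\nu=\bar\nu\}$, the new states are compatible and $D'\le\delta$.
\end{Lemma}

\begin{proof}
{\it Step 1: propagation.} For $k=1,2$, on the chain formed by Roads $k$ and $0$, we have during the whole phase
\be\label{propag}
|u_i-\bar u_i|(t)\le D\,w(i,t)+|z^0-\bar z^0|\,w_{e^0}(i,t)+|z^k-\bar z^k|\,w_{e^k}(i,t).
\ee
For $i\le0$ this follows from Lemma \ref{lem.comp}. The same lemma gives it for $i\ge1$, provided that the weights of the two targets of rank 1 differ by at most the right-hand side at $i=0$. For compatible states this holds because the four maps in \eqref{eq.rule} are $1$-Lipschitz in terms of weights. Otherwise these weights differ by at most $\max(u_0,\bar u_0)$, and we use \eqref{clearing}, with $\bar z^0=0$ and $D=2b$.

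By Lemma \ref{lem.cross}, if $i$ is at most the number of crossings up to a time $t$ of the green, in either system, then
\be\label{gain}
w(i,t-T\alpha)\le b,\qquad w(i,t)\le b\,\gamma^{e_c\fm rT}\le\exp(-cT).
\ee

\noindent{\it Step 2: contraction.} Suppose that $\nu=\bar\nu$. We write \eqref{propag} at $t=\tau$ in terms of the new ranks, using the chain $k=l$ for Road 0. By \eqref{gain} the first term is at most $\exp(-cT)D\,w(i,0)$. The other terms take the form $|z'^k-\bar z'^k|w_{e^k}(i,0)$, or are smaller. On Road $k$ such a term is allowed by the definition of $D'$. On the other side of the junction $w_{e^k}(i,0)\le w(i,0)$, and $|z'^k-\bar z'^k|\le|z^k-\bar z^k|\gamma^{-e^k\nu_*}$. This gives $D'\le\delta$, provided that the new states are compatible.

If $\nu\ne0$, then $\sigma'=\bar\sigma'$. If $\nu=0$, compatibility is preserved. If $\nu=0$ and $\bar z^0=0$, then $\bar Y'\ge1$ by \eqref{clearing}. So the new states are always compatible.\\

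\noindent{\it Step 3: probability of a mismatch.} Fix $\alpha$ and let the green last until its maximal length $T$. The phase ends with $\nu\ne\bar\nu$ only if the green stops while some vehicle $i\le\nu_*$ has crossed in one system and not in the other. Say that it has crossed in the first one. During this time interval, \eqref{propag} and \eqref{gain} give $1-u_i\le\bar u_i-u_i\le\delta$. We may assume that $\delta^{1/m}\le c$, since otherwise there is nothing to prove. Then $0<x_i\le C\delta\le3^{-m}$.

On the other hand, when this vehicle crosses, \eqref{green}, \eqref{gain} and \eqref{cond.m} give $u_{i-m}\le\gamma^{m+1}$, that is, $x_{i-m}\ge m+1$. By Lemma \ref{lem.move} the time interval has length at most $Cm\delta^{1/m}$. The bad values of $\beta$ therefore have measure at most $C(\nu_*/T)m\delta^{1/m}$. We conclude because the density in {\bf (L)} is bounded.
\end{proof}

\subsection{Macroscopic fluxes are stationary fluxes}

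\begin{Proposition}\label{prop.blow}
Consider a summable sequence of values of $\ep$, with $\rho^\ep(0,\cdot)\rightharpoonup\bar\rho$. Almost surely, the following holds for every subsequence and every $t_0$ as in Proposition \ref{prop.local}. Unless $0\in I$ and $a^0=0$, there is an invariant probability measure $\mu$, carried by $\K(a)$, such that $\dot M(t_0)=q(\mu)$.
\end{Proposition}

\begin{proof}
We use the martingale argument of \cite{Br}. Let $\varphi$ run over a countable dense set of continuous functions. The martingales
$$
\ep\sum_{j\le t/\ep}\big(\varphi(\xi_j)-P\varphi(\xi_{j-1})\big),\qquad\ep\sum_{j\le t/\ep}\big(\nu_j-\E_{\xi_{j-1}}[\nu]\big)
$$
have variance $O(\ep t)$. By Doob's inequality and the Borel-Cantelli lemma, they tend to $0$ locally uniformly in $t$, almost surely. Moreover the lengths $\tau_j$ of the phases satisfy $\ep\sum_{j\le t/\ep}\tau_j\to\bar\tau t$ almost surely. We work on this event.

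Choose $h^\ep\to0$ so slowly that each of these errors, and $\ep N(\cdot/\ep)-M$, is $o(h^\ep)$ on bounded intervals. Let $\mu^\ep$ be the empirical measure of the states $\xi_j$ observed between the times $t_0/\ep$ and $(t_0+h^\ep)/\ep$. Then $\int(P\varphi-\varphi)d\mu^\ep\to0$ and $q(\mu^\ep)\to\dot M(t_0)$. Let $\mu$ be a cluster point. By Proposition \ref{prop.local}, $(C_k)$ holds $\mu$-a.s., except possibly for the incoming roads $k\in I$ with $a^k=0$. By Lemma \ref{lem.feller}, $\mu$ is invariant and $q(\mu)=\dot M(t_0)$.

For an exceptional road we have $q^k(\mu)=0$, so almost surely nobody ever crosses from it. Suppose that it contains a vehicle. Give it greens longer than $T/2$, and starve the other road for a long time. By \eqref{clearing} there are arbitrarily long runs during which $Y\ge2$. In the greens of such a run the first vehicle has speed at least $V(2)$, so it crosses. This has positive probability, a contradiction. Hence the road is $\mu$-a.s.\ empty.
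\end{proof}

An invariant measure carried by $\K(a)$ is a mixture of ergodic ones carried by $\K(a)$, and almost every state is regular for it. For an ergodic $\mu$, Lemma \ref{lem.phase}(i) shows that the set
$$
J=\{k\in I:Q^k<\infty\}
$$
is almost surely constant. We call it the {\it type} of $\mu$, and we call $(a^k)_{k\in J}$ the {\it levels} of $\mu$. The measure is carried by $\K((a^k)_{k\in J})$, so we may always take $I=J$. A stationary real sequence with bounded increments has increments of mean zero. Therefore
\be\label{levels}
q^k(\mu)=a^k\qquad\text{for }k\in J .
\ee

\subsection{At most one restricting road: the junction law}\label{subsec.faces}

\begin{Proposition}\label{prop.ergo}
Two ergodic measures with the same type $J$, where $|J|\le1$, and the same level have the same flux.
\end{Proposition}

\begin{proof}
Call them $\mu$ and $\bar\mu$. Let $G$ be the set of regular states, with $Q^k<\infty$ for $k\in J$, from which the averages of the $\nu_j$ converge almost surely to $\bar\tau q(\mu)$. Define $\bar G$ in the same way from $\bar\mu$. By the ergodic theorem these sets are not empty. A chain started in one of them stays there almost surely. By {\bf (L)}, this means for Lebesgue-a.e.\ choice of any finite number of durations. By Lemma \ref{lem.clear} we can pick clear states $\xi\in G$ and $\bar\xi\in\bar G$ which serve the same road.

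We first make the backlogs equal. This is needed only if $J=\{k\}$ and $a^k>0$. Put $s=(Q^k-\bar Q^k)/a^k$. Starve both roads during $m$ phases in both systems. Use the same durations, except that $s/m$ is added to each all-red interval of the second system. For large $m$, the durations for which this is possible form a set of positive measure. Translations preserve null sets, so we can choose them so that the new states lie in $G$ and $\bar G$. These states are clear, hence compatible, and they have the same backlogs by Lemma \ref{lem.phase}(i).

From now on both systems use the same light. Fix $m$ such that \eqref{cond.m} holds on the whole of $\K$. As long as $\nu=\bar\nu$, the backlogs remain equal and $D$ is multiplied at each phase by at most $\exp(-cT)$. By starving both roads again, we reach states of $G$ and $\bar G$ for which $D$ is as small as we wish. From there, by Lemma \ref{lem.couple}, a mismatch ever occurs with probability at most
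$$
Cm\sum_{j\ge1}\big(\exp(-cTj)D\big)^{1/m}<1 .
$$
So the two averages have the same limit with positive probability, and $q(\mu)=q(\bar\mu)$.
\end{proof}

We can now define the junction law. Apply Proposition \ref{prop.blow} with $\bar\rho\equiv\rho_c$. Then $A^k(t)=\fm t>M^k(t)$, so there is an ergodic measure of type $\emptyset$. {\it We define $\bar q$ as its flux.} By Lemmas \ref{lem.cross} and \ref{lem.phase}(ii),
\be\label{barq}
|\bar q^l-\theta^l\fm|\le CT^{-1/2}\quad(l=1,2),\qquad\bar q^0\le a_* .
\ee
We set $q_0(0)=0$. For any other pair $(k,a)$ with $0\le a<\bar q^k$, replace $\bar\rho^k$ by $1/e^k(a)$, or by $0$ if $a=0$. Then $A^k(t)=at$, so $\dot M^k(t_0)<\bar q^k$ for some $t_0$. The corresponding invariant measure cannot have only components of type $\emptyset$. Hence there is an ergodic measure of type $\{k\}$ and level $a$. {\it We define $q_k(a)$ as its flux.}

To obtain transversality we need estimates which remain accurate when $a$ is arbitrarily close to $\bar q^k$. Errors of size $T^{-1/2}$, as in \eqref{barq}, are too large for this. The next proof shows that the errors are proportional to the probability that Road $k$ actually restricts the flow.

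\begin{Proposition}\label{prop.transv}
The level $a$ of an ergodic measure of type $\{k\}$ is less than $\bar q^k$. Moreover $d_0^1,d_0^2\ge c$ and $|d_1^2|,|d_2^1|\le CT^{-1/2}$. In particular the junction law is transversal.
\end{Proposition}

\begin{proof}
For $a=0$ the bounds follow from \eqref{barq} and from Lemmas \ref{lem.cross} and \ref{lem.phase}(ii). Let $\mu$ have type $\{k\}$ and level $a>0$, and write $Q=Q^k$. Put $\Lambda=\{k\}$ if $k\ne0$, and $\Lambda=\{1,2\}$ if $k=0$.\\

\noindent{\it Step 1: a small backlog leads to a loss.} Call a phase favorable if $(\alpha,\beta)$ is close to $(r,1)$ when the phase serves a road of $\Lambda$, and close to $(r,0)$ otherwise. Divide a run of favorable phases into blocks, each ending with a green of a road of $\Lambda$. A block has one phase if $k=0$ and two phases otherwise.

By \eqref{levels} and Lemma \ref{lem.cross}, $a\le\theta^k\fm+CT^{-1/2}$. By \eqref{theta}, we can fix the meaning of ``close'' and a constant $c_1>0$, independently of $T$, so that a block of length $s$ with final green $g$ satisfies $as\le\fm g-2c_1T$. By Lemma \ref{lem.phase}, across such a block,
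$$
Q'\le\max(Q-c_1T,\ C).
$$
If $Q\le C$ at the beginning of the block, then by \eqref{def.Q} its final green serves $Q+as-Q'\le\fm g-c_1T$ vehicles.

For $l\in\Lambda$, let $\pi_l$ be the stationary probability that a phase serves Road $l$ and has $\nu^l\le\fm g-c_1T$. If $R\ge1$ and $Q\le RT$, such a phase occurs within $CR$ favorable phases. By stationarity, $\mu(Q\le RT)\le\exp(C_1R)\pi_l$ for some constant $C_1$. Summing over integers $R$, we obtain
\be\label{loss}
0<\varpi:=\int\exp(-2C_1Q^+/T)\,d\mu\le C\pi_l\qquad\text{for }l\in\Lambda .
\ee

\noindent{\it Step 2: mismatches are not more frequent than losses.} Run with the same light a stationary chain $(\xi_j)$ of law $\mu$ and a stationary chain $(\bar\xi_j)$ of type $\emptyset$. For the latter all $\bar z^k$ vanish. Let $m$ be the least integer with $b^2\gamma^{e_cm}\le\gamma^{m+1}/2$. It is of order $\sqrt T$, and $\Psi_j:=D(\xi_j,\bar\xi_j)^{1/m}\le C$.

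If $Q_j\ge2\nu_*$, then $z^k\gamma^{-e^k\nu_*}\le\gamma^{Q_j/2}\le\gamma/2$, so \eqref{cond.m} holds. By Lemma \ref{lem.couple}, given the past, both the probability of $\{\nu_{j+1}\ne\bar\nu_{j+1}\}$ and the expectation of $\Psi_{j+1}$ are at most
$$
Cm\big(\exp(-cT/m)\Psi_j+\gamma^{Q_j/(2m)}\big)\le\tfrac12\Psi_j+C\exp(-2C_1Q_j^+/T).
$$
If $Q_j<2\nu_*$, the last expression is still an upper bound for both quantities, provided $C$ is large. Taking expectations, we get $\limsup_j\E\Psi_j\le C\varpi$. Hence
$$
\PP(\nu_j\ne\bar\nu_j)\le C\varpi\qquad\text{for large }j .
$$

\noindent{\it Step 3: conclusion.} We have $\bar\tau(\bar q^l-q^l(\mu))=\E[\bar\nu^l_j-\nu^l_j]$. In a phase which serves Road $l$, $|\bar\nu^l-\fm g|\le C\sqrt T$ and $\nu^l\le\fm g+C\sqrt T$. For $l\in\Lambda$ this gives
$$
cT\pi_l-C\sqrt T\varpi\le\bar\tau(\bar q^l-q^l(\mu))\le CT\varpi .
$$
By \eqref{loss}, $c\varpi\le\bar q^l-q^l(\mu)\le C\varpi$. For $l\notin\Lambda$ we have $Q^0=Q^l=\infty$, so also $\nu^l\ge\fm g-C\sqrt T$. Hence $|\bar q^l-q^l(\mu)|\le CT^{-1/2}\varpi$. All the claims follow.
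\end{proof}

\subsection{Two or three restricting roads}

When $|J|\ge2$ the flux is determined by \eqref{levels}. The question is now which levels can occur. The next result rules out hysteresis: the junction cannot sustain a regime from which a queue, once formed, would keep growing.

\begin{Proposition}\label{prop.corner}
Every ergodic measure $\mu$, of any type $J$, satisfies
$$
\bar q-q(\mu)\in\Gamma:=\cone\{d_k(a^k):k\in J\}.
$$
\end{Proposition}

\begin{proof}
For $|J|\le1$ this follows from Propositions \ref{prop.ergo} and \ref{prop.transv}. Let $|J|\ge2$, write $q=q(\mu)$, and suppose that $\bar q-q\notin\Gamma$. By \eqref{signs},
$$
\Gamma=\{\omega_1\ge0,\ \omega_2\ge0\}\ \text{ if }J\supset\{1,2\},\qquad\Gamma=\{\omega_1\ge0,\ \omega_0\ge0\}\ \text{ if }J=\{0,1\}.
$$
The case $J=\{0,2\}$ is symmetric. So one of these forms, which we call $\omega$, is nonnegative on $\Gamma$ and satisfies $\omega(q-\bar q)>0$.

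Define $y(\xi)\in\R^2$ by $y^k=Q^k$, for $k=1,2$ in the first case and for $k=0,1$ in the second one. By Lemma \ref{lem.phase}(i) and \eqref{levels}, $y'-y=q\tau-\nu$. If $|J|=3$, the quantity $Q^0-Q^1-Q^2$ is conserved, hence $\mu$-a.s.\ constant; we then only consider states where it takes this value. Put $\Phi=\omega(y)$. We show that $\Phi$ is both bounded and unbounded from above under $\mu$.\\

\noindent{\it Step 1: $\Phi$ is bounded from above.} We claim that there is $n$ such that
\be\label{drift}
\E_\xi[\Phi(\xi_n)-\Phi(\xi)]\ge1\qquad\text{for every regular $\xi$ with finite }\Phi(\xi)>n^2 .
\ee
Otherwise, take a counterexample for each $n$, and let $\mu_n$ be the average of the laws of $\xi_0,\dots,\xi_{n-1}$ started from it. Backlogs are bounded from below and have bounded increments. So, along a subsequence, all the $Q^k$ with $k\in J$, except at most one, tend to infinity uniformly under $\mu_n$. By Lemma \ref{lem.feller}, a cluster point $\mu'$ of $(\mu_n)$ is invariant and $\omega(q-q(\mu'))\le0$. Its ergodic components have types with at most one element, so $\bar q-q(\mu')\in\Gamma$. Then $\omega(q-q(\mu'))\ge\omega(q-\bar q)>0$, a contradiction.

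Let $\chi=\min\{1,\exp(-\eta(\Phi-n^2))\}$, with $\eta>0$ small. We have $P^n\chi\le\chi$ on $\{\Phi\le n^2\}$. By \eqref{drift} and the boundedness of the increments, $P^n\chi<\chi$ on $\{\Phi>n^2\}$. Since $\mu$ is invariant, $\mu(\Phi>n^2)=0$.\\

\noindent{\it Step 2: from $\mu$-a.e.\ state, $\Phi$ exceeds $n^2$ with positive probability.} Suppose first that $\omega$ is $\omega_1$ or $\omega_2$. By \eqref{barq} and Proposition \ref{prop.transv}, $\omega(q)>\omega(\bar q)>0$. It is then enough to starve both roads for a long time.

Suppose now that $J=\{0,1\}$ and $\omega=\omega_0$, so that $\Phi=Q^1-d_0^1Q^0$. The inequality $\omega_0(q-\bar q)>0$ reads
$$
q^1>\bar q^1-d_0^1(\bar q^0-a^0).
$$
The right-hand side equals $q_0^1(a^0)\ge0$ if $a^0<\bar q^0$, and it is positive otherwise. Hence $q^1>0$.

Starve Road 1, and take all $\alpha_j$ close to $r$ and the $\beta_j$ of Road 2 close to $1$. Then $Q^1$ grows linearly in time. Consider a cycle of length $s$ which ends with the green of Road 2, and let $\nu$ count its crossings. We have $\nu^1\le1\le\bar q^1s$ and $Q^2=\infty$. By Lemma \ref{lem.phase}(ii), \eqref{theta} and \eqref{barq}, either $Q'^0\le C$ or $\nu^2\ge\bar q^2s$. In the first case $\Phi'\ge Q'^1-C$. In the second case
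$$
\Phi'-\Phi=s\,\omega_0(q-\bar q)+d_0^2(\bar q^1s-\nu^1)+d_0^1(\nu^2-\bar q^2s)\ge s\,\omega_0(q-\bar q).
$$
So $\Phi>n^2$ after sufficiently many such cycles.

By invariance, Step 2 gives $\mu(\Phi>n^2)>0$, which contradicts Step 1.
\end{proof}

\section{Proof of the main result}\label{sec.proof}

\subsection{Proof of the convergence}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We use the junction law of Subsection \ref{subsec.faces}, which is transversal by Proposition \ref{prop.transv}. It is enough to prove almost sure convergence along every summable sequence of values of $\ep$. Fix a realization of the light for which Proposition \ref{prop.blow} holds. Let $\rho$ be a cluster point given by Lemma \ref{lem.branch}. At $x=0$ its counting functions satisfy $M^0=M^1+M^2$, $M^k\le A^k$ and $\dot M^0\le a_*<\fm$.

Let $t_0$ be a time at which all $\dot M^k$ and $\dot A^k$ exist, and define $I$ and $a$ by \eqref{def.I}. If $0\in I$ and $a^0=0$, then $\dot M(t_0)=0$ and $\bar q-\dot M(t_0)=\bar q^0d_0(0)$. Otherwise, by Proposition \ref{prop.blow}, $\dot M(t_0)$ is an average of fluxes of ergodic measures whose types are contained in $I$. By Proposition \ref{prop.corner}, we obtain in both cases
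$$
\bar q-\dot M(t_0)\in\cone\{d_k(a^k):k\in I\}.
$$
Thus $M$ solves \eqref{SP}, and $\rho$ solves \eqref{eq.macro}. By Proposition \ref{prop.uniq} the cluster point is unique and deterministic. This proves the convergence.

We turn to the continuity of $q_k$. For the constant data used in Subsection \ref{subsec.faces} with level $a$ (and $\bar\rho^0=1$ if $k=0$ and $a=0$), the solution of \eqref{SP} is $M(t)=tq_k(a)$. Let $a_n\to a$. Choose $\ep_n\to0$ so small that, for equally spaced vehicles with level $a_n$, we have $|\ep_nN(1/\ep_n)-q_k(a_n)|\le1/n$ with probability at least $1/2$. These initial configurations converge to the datum of level $a$. Hence $\ep_nN(1/\ep_n)\to q_k(a)$ in probability, and $q_k(a_n)\to q_k(a)$.

The first estimate in \eqref{asymp} follows from Lemmas \ref{lem.cross} and \ref{lem.phase}(ii). For the second one, consider a measure of type $\{0\}$ and level $a>0$. In each phase either $\nu^0\ge\fm g-C\sqrt T$, or $Q'^0\le C$ and $\nu^0=Q^0+a\tau-Q'^0$. By \eqref{def.Q}, in both cases $\nu^0\ge ag-C\sqrt T$. It remains to average over the phases which serve Road $l$.
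\end{proof}

\subsection{Periodic lights}

\begin{proof}[Proof of Proposition \ref{prop.periodic}]
Let $\Pi>1/\fm$ be the period and let $e=e^0(1/\Pi)$. In a uniform stream with gap $e$, one vehicle crosses per period. In this stream, $Y>1$ only during an interval which ends at each crossing. By concavity, the length of this interval is
$$
\frac{e-1}{V(e)}\le\frac{e_c-1}{V(e_c)}<\frac1{\fm}.
$$
Given $k\in\{1,2\}$, put such a stream on Roads $k$ and $0$, with $\sigma=k$. Shift it so that these intervals lie inside the greens of Road $k$. Put vehicles with gap $e$ on the other road.

Whenever Road $k$ has the red, $Y\le1$. By \eqref{eq.rule} the first vehicle of Road $k$ therefore always has target $Y$, and the first vehicle of the other road always has target $1$. So the uniform stream is an exact solution, and nobody ever crosses from the other road.

For both choices of $k$ the initial densities converge to $1/e$ on the three roads. In the limit the density stays equal to $1/e$ on Road $k$. On the other incoming road a jam of density $1$ spreads backwards from the junction. The two limits are therefore different.
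\end{proof}

\end{document}
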